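\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\w}{\mathfrak w}
\newcommand{\x}{\mathsf x}
\newcommand{\drift}{\mathsf d}
\newcommand{\GUE}{F_{\rm GUE}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

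\begin{document}

\title[Beta random walk in the whole range of parameters]{Tracy--Widom fluctuations of the Beta random walk in the whole range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the random walk on $\Z$ whose jump probabilities are space-time i.i.d.\ $\mathrm{Beta}(\alpha,\beta)$ variables. Barraquand and Corwin predicted that the logarithm of its quenched tail probability has GUE Tracy--Widom fluctuations for all $\alpha,\beta$ and all atypical velocities. This was known only for velocities close enough to the maximal one. We prove the prediction in full. The convergence is moreover uniform: it holds as soon as one explicit quantity tends to infinity, however $\alpha$, $\beta$ and the velocity vary with the time $t$. For fixed $\alpha,\beta$, it covers all positions whose distance to the mean is much larger than $t^{3/4}$ and whose distance to the edge tends to infinity. We deduce a Tracy--Widom limit for the maximum of $N$ walkers down to $\log N\gg\sqrt t$.
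\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

We study the Beta RWRE, the exactly solvable random walk in a dynamic random environment introduced by Barraquand and Corwin \cite{BC}. They expressed the Laplace transform of the quenched probability $\mathsf P(X_t\ge x)$ as a Fredholm determinant, whose asymptotics are governed by a critical point $\theta\in(0,\infty)$. Small values of $\theta$ correspond to velocities near $1$, and large values to velocities near the drift. For $\alpha=\beta=1$ and $\theta<1/2$, that is for velocities above $4/5$, they proved that $\log\mathsf P(X_t\ge x)$ has Tracy--Widom fluctuations. They conjectured the same for all $\alpha,\beta,\theta>0$ \cite[Theorem 1.15 and Remark 1.16]{BC}. We prove this conjecture, uniformly in all the parameters.

Korotkikh \cite{K} had extended the theorem of \cite{BC} to $\alpha=1$, $\beta>0$, $\theta<1/2$. The widest range previously available is due to Oviedo, Panizo and Ram\'irez \cite{OPR}, who allow any $\alpha,\beta$ provided that $\theta<\min(0.5,\,0.72\alpha)$, and also let $\alpha,\beta\to\infty$ with $\theta<1/2$ fixed. A similar restriction, $\theta<1$, appears in the work of Barraquand and Rychnovsky on sticky Brownian motions \cite{BR}. By a different method, Groisman, Ram\'irez, Saglietti and Zaninovich \cite{GRSZ} treat general environments at distance $t^a$, $a<3/7$, from the edge.

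There are two obstacles to larger $\theta$. The contour of the determinant meets its own integer translates, and no steep-descent contour is known for general $\alpha,\beta$. We remove the first with a formula in which the contour is replaced by an arbitrary cutoff function. For the second, we do not look for an explicit contour. We follow the points where the integrand is extremal on vertical lines, and obtain the decay estimates from Hadamard's three lines theorem.

\section{Definitions and main results}

\subsection{The Beta RWRE}

\begin{definition}
Let $\alpha,\beta>0$, and let $(B_{x,t})_{x\in\Z,t\ge0}$ be independent $\mathrm{Beta}(\alpha,\beta)$ variables, with law $\PP$ and expectation $\EE$. Given these variables, $(X_t)_{t\ge0}$ is the Markov chain with law $\mathsf P$ which starts at $0$ and at time $t$ jumps by $+1$ with probability $B_{X_t,t}$, and by $-1$ otherwise. We set $P(t,x)=\mathsf P(X_t\ge x)$.
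\end{definition}

Write $\nu=\alpha+\beta$, and let $\drift=(\alpha-\beta)/\nu$ be the drift. We call $(\alpha,\beta,t,x)$ \emph{admissible} if $t$ and $x$ are integers of the same parity with $\drift t<x<t$. We then put
$$n=\frac{t-x}{2},\qquad m=\frac{t+x}{2},\qquad \delta=m\beta-n\alpha>0 .$$
Deviations below the drift are obtained by exchanging $\alpha$ and $\beta$.

\subsection{Exact formulas}

The only input from integrable probability is the following moment formula. Let
$$f(v)=\frac{(v+\alpha)^t}{v^{n+1}(v+\nu)^m}.$$

\begin{proposition}[{\cite[Propositions 1.6 and 1.11]{BC}}]\label{prop:moments}
For $k\ge1$,
\begin{equation}\label{eq:moments}
\EE\big[P(t,x)^k\big]=\oint\cdots\oint\prod_{A<B}\frac{z_A-z_B}{z_A-z_B-1}\prod_{j=1}^kf(z_j)\frac{dz_j}{2i\pi}.
\end{equation}
All contours enclose $0$ and not $-\nu$, and for $A<B$ the contour of $z_A$ encloses that of $z_B$ shifted by $1$.
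\end{proposition}

To a Lipschitz function $\eta$ on $\C$ we associate the complex measure $\w_\eta=-\frac1\pi\bar\partial\eta\,dA$, where $dA$ is the area measure. It is a smoothed version of the measure $dv/(2i\pi)$ on the boundary of a domain with indicator $\eta$. For a kernel $K$, define
$$\det(1+K)_{\w}=1+\sum_{\ell\ge1}\frac1{\ell!}\int\det\big(K(v_i,v_j)\big)_{i,j=1}^\ell\,d\w(v_1)\cdots d\w(v_\ell).$$

\begin{theorem}\label{thm:formula}
Let $\eta:\C\to[0,1]$ be Lipschitz, equal to $1$ near $0$, and compactly supported in $\{\re v>-\nu\}$. For all $u\in\C$ we have $\EE[e^{uP(t,x)}]=\det(1+K_\eta)_{\w_\eta}$, where
\begin{equation}\label{eq:kernel}
K_\eta(v,v')=\sum_{k\ge1}\pi_k(v)\,\frac{u^kf(v)\cdots f(v+k-1)}{v+k-v'},\qquad \pi_k(v)=\prod_{i=1}^{k-1}\big(1-\eta(v+i)\big).
\end{equation}
\end{theorem}

\begin{remark}
When $\supp\eta$ is small, $\pi_k=1$ and this is the determinant of \cite[Section 3.2]{BC}. The proof starts from the opposite extreme, a large-contour determinant of the kind used in \cite{TW,BCS}. Wide contours that produce residues at $v+k$ appear in \cite{BCF,FV}. The new feature here is that the sum over $k$ stops when $v+k$ re-enters the domain. Smoothing contours by means of $\bar\partial$ is familiar from Riemann--Hilbert analysis \cite{MM}.
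\end{remark}

\subsection{Limit theorems}

Let $\Psi=\Gamma'/\Gamma$ and $\Psi_j=\Psi^{(j)}$. Define $\theta>0$, $I$ and $\sigma>0$ by
\begin{equation}\label{eq:constants}
\begin{aligned}
0&=n\Psi_1(\theta)+m\Psi_1(\theta+\nu)-t\Psi_1(\theta+\alpha),\\
tI&=n\Psi(\theta)+m\Psi(\theta+\nu)-t\Psi(\theta+\alpha),\\
2t\sigma^3&=t\Psi_2(\theta+\alpha)-n\Psi_2(\theta)-m\Psi_2(\theta+\nu).
\end{aligned}
\end{equation}
These are the constants of \cite{BC}, and they are well defined (see Section \ref{sec:estimates}). They depend only on $\alpha$, $\beta$ and the velocity $\x=x/t\in(\drift,1)$. The first equation may also be solved for $\x=\x(\theta)$. Finally, set
$$\Lambda=t\,\sigma^3\min(1,\theta)^3 .$$
We denote by $\GUE(r)=\det(1-K_{\rm Ai})_{L^2(r,\infty)}$ the GUE Tracy--Widom distribution function.

\begin{theorem}\label{thm:main}
Along any sequence of admissible $(\alpha,\beta,t,x)$ such that $\Lambda\to\infty$, and for all $r\in\R$,
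$$\PP\left(\frac{\log P(t,x)+tI+\log\max(1,\theta)}{t^{1/3}\sigma}\le r\right)\longrightarrow\GUE(r).$$
\end{theorem}

\begin{corollary}\label{cor:fixed}
Fix any $\alpha,\beta>0$.
\begin{enumerate}
\item For every fixed $\theta>0$ and $r\in\R$,
$$\lim_{t\to\infty}\PP\left(\frac{\log P(t,\x(\theta)t)+tI}{t^{1/3}\sigma}\le r\right)=\GUE(r).$$
\item The conclusion of Theorem \ref{thm:main} holds whenever $t-x\to\infty$ and $(x-\drift t)/t^{3/4}\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (1) is the conjecture of \cite{BC}. We do not prove a converse to part (2), but its two thresholds are those at which other limits are known to appear. When $t-x$ is fixed, one finds the top eigenvalue of a finite GUE matrix (see \cite[Theorem 1.2]{GRSZ} for $\mathsf P(X_t=x)$). When $x-\drift t$ is of order $t^{3/4}$, one finds the KPZ equation \cite{LDT,BLD,DDP,P}.
\end{remark}

\begin{remark}
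Theorem \ref{thm:main} puts no condition on $\alpha$ and $\beta$, which may tend to $0$ or $\infty$ at any speed. For example, if $\alpha/\beta$ and $\x$ are fixed and $\alpha\to\infty$, then $\theta\asymp\alpha$ and $\Lambda\asymp t/\alpha^2$. The theorem then applies as long as $\alpha\ll\sqrt t$, which is the scale of the KPZ equation limit of \cite{CG}. This fixed-velocity regime was left open in \cite{OPR}.
\end{remark}

The next result extends \cite[Corollary 5.8]{BC}, where $\alpha=\beta=1$ and $\log N\sim ct$ with $2/5<c<1$. Below, $I'=dI/d\x=\frac12(\Psi(\theta+\nu)-\Psi(\theta))$.

\begin{corollary}\label{cor:max}
Fix $\alpha,\beta>0$, and run $N=N_t$ walks $X^{(1)},\dots,X^{(N)}$ independently in the same environment. Assume that $\log N/\sqrt t\to\infty$ and $\limsup t^{-1}\log N<\Psi(\nu)-\Psi(\alpha)$. Let $\x_0$ solve $tI(\x_0)=\log N$, and evaluate $\theta,\sigma,I'$ at $\x_0$. Then, under the joint law of the walks and the environment, the distribution of
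$$\frac{I'\cdot\big(\max_iX^{(i)}_t-t\x_0\big)+\log\max(1,\theta)}{t^{1/3}\sigma}$$
converges to $\GUE$.
\end{corollary}

\subsection*{Outline of the paper}
Section \ref{sec:formula} proves Theorem \ref{thm:formula}. In Section \ref{sec:fredholm} we state four lemmas on the integrand and deduce Theorem \ref{thm:main} from them. These lemmas are proved in Section \ref{sec:estimates}, and the two corollaries in Section \ref{sec:corollaries}.

\section{From moments to a Fredholm determinant}\label{sec:formula}

\subsection{A determinant bound}

The kernel \eqref{eq:kernel} is singular at $v'=v+k$, so we need a variant of the usual Hadamard bound. For $S\ge1$, let
$$\kappa_S(v,v')=1+\sum_{k\ge1}\frac{2^{-k}}{S|v+k-v'|}.$$

\begin{lemma}\label{lem:hadamard}
Let $C_0\ge1$, and let $\lambda$ be a positive measure on $\C$ with mass at most $C_0$ and density at most $C_0S^2$. There is an absolute constant $C$ such that for every map $\varphi$ from $\{1,\dots,\ell\}$ to itself,
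\begin{equation}\label{eq:graph}
\int\prod_{i=1}^\ell\kappa_S(v_i,v_{\varphi(i)})^{3/2}\,d\lambda^{\otimes\ell}\le(CC_0)^\ell .
\end{equation}
If $|G|\le\kappa_S$, then for every Borel set $A\subset\C^\ell$,
\begin{equation}\label{eq:hadamard}
\int_A\big|\det\big(G(v_i,v_j)\big)\big|\,d\lambda^{\otimes\ell}\le\lambda^{\otimes\ell}(A)^{1/3}(CC_0\ell)^{2\ell/3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|v|^{-3/2}$ is locally integrable, Minkowski's inequality gives $\sup_{v'}\int\kappa_S(v,v')^{3/2}d\lambda(v)\le CC_0$. Using this, we integrate out the leaves of the graph of $\varphi$ one at a time, until only cycles remain. At every point of the domain of integration, each cycle has an edge with $\re v_{\varphi(i)}\le\re v_i$, and there $\kappa_S\le2$. Removing that edge leaves a path, which is integrated in the same way. Summing over the choice of the edge proves \eqref{eq:graph}.

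The Euclidean norm of a row is at most its $3/2$-norm, so Hadamard's inequality gives $|\det G|^{3/2}\le\sum_\varphi\prod_i\kappa_S(v_i,v_{\varphi(i)})^{3/2}$. There are $\ell^\ell$ maps $\varphi$, and \eqref{eq:hadamard} follows from H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}

For $v\in\supp\w_\eta$, the numbers $f(v)$ and $i\,f(v+i)(1-\eta(v+i))$, $i\ge1$, are uniformly bounded. Hence $|K_\eta|\le C\kappa_1$ locally uniformly in $u$. By Lemma \ref{lem:hadamard}, both sides of the identity are entire in $u$, and it suffices to compare them as formal power series. We replace $f$ by $f(v)/(1+v/L)$, with $L$ large, in \eqref{eq:moments} and \eqref{eq:kernel}. The coefficients on both sides converge as $L\to\infty$. We may therefore assume that $f(v)=O(|v|^{-2})$, and that $0$ is the only pole of $f$ in $\{\re v>-\nu\}$. Let $m_k$ be the right side of \eqref{eq:moments}.

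Let $\psi(a)=\min(1,\max(0,a))$. Choose $h\in(0,1/4)$ and $a_0>-\nu$ such that $\supp\eta\subset\{\re v>a_0+h\}$. For $j\ge0$, put
$$a_j=a_0+jh,\qquad\lambda_j(v)=\psi\big((\re v-a_j)/h\big),\qquad\eta_j=\eta+(1-\eta)\lambda_j .$$
Write $K_j=K_{\eta_j}$, $\w_j=\w_{\eta_j}$ and $\mathcal D_j=\det(1+K_j)_{\w_j}$. The measure $|f\w_j|$ has finite mass and bounded density. By \eqref{eq:graph}, all the integrals below converge absolutely at each order in $u$.

\textbf{First step: $\mathcal D_0=\sum_km_ku^k/k!$.}
In \eqref{eq:moments}, deform the contours of $z_1,z_2,\dots$, in this order, to the line $\re z=a_0$ oriented downwards. No pole is crossed. By Cauchy's determinant identity,
$$\prod_{A<B}\frac{z_A-z_B}{z_A-z_B-1}=\det\Big(\frac1{z_A+1-z_B}\Big)\prod_{A<B}\frac{z_A-z_B+1}{z_A-z_B}.$$
The average of the last product over all permutations of the variables is $1$. Indeed, it is an antisymmetric polynomial divided by the Vandermonde determinant, and comparing degrees shows that it is the constant $1$. Hence $m_k=\int\det\big(f(z_A)/(z_A+1-z_B)\big)\prod_A\frac{dz_A}{2i\pi}$. On the other hand, $\eta_0=\lambda_0$. So $\w_0$ is the average of the measures $dz/(2i\pi)$ on the downward lines with real part in $[a_0,a_0+h]$, and on these lines $K_0(v,v')=uf(v)/(v+1-v')$. Cauchy's theorem gives the claim.

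\textbf{Second step: $\mathcal D_j=\mathcal D_{j+1}$.}
Let $\Delta=\eta_j-\eta_{j+1}$, so that $\w_j=\w_{j+1}+\w_\Delta$. The function $\Delta$ vanishes near $0$ and is supported in the strip $a_j\le\re z\le a_{j+2}$. All three measures are supported in $\{\re z\le a_{j+2}\}$, and to the right of this half-plane $\eta_j=\eta_{j+1}=1$. Let $v'$ be in this half-plane. For $z$ in the strip we have $K_j(z,v')=G(z):=uf(z)/(z+1-v')$, which is holomorphic near $\supp\Delta$. The Cauchy--Pompeiu formula gives $\int G(z)(\zeta-z)^{-1}d\w_\Delta(z)=-\Delta(\zeta)G(\zeta)$. Therefore, with $\pi_k$ computed from $\eta_j$,
$$\int K_j(v,z)K_j(z,v')\,d\w_\Delta(z)=-\sum_{k\ge1}\pi_k(v)\Delta(v+k)\frac{u^{k+1}f(v)\cdots f(v+k)}{v+k+1-v'}=(K_j-K_{j+1})(v,v').$$
The last equality holds because at most one point $v+k$ lies in the strip, and the sum \eqref{eq:kernel} then stops at $k+1$. This expression vanishes if $v$ itself is in the strip. Moreover, $\int K_j(z,z)\,d\w_\Delta(z)=u\int f\,d\w_\Delta=0$.

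By the cycle decomposition of permutations,
$$\log\mathcal D_j=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}\ell\int K_j(v_1,v_2)\cdots K_j(v_\ell,v_1)\,d\w_j^{\otimes\ell}.$$
Expand $\w_j=\w_{j+1}+\w_\Delta$ in each variable. We have just seen that a term vanishes if two cyclically consecutive variables carry $\w_\Delta$, including the case $\ell=1$. In the other terms, integrate out the variables that carry $\w_\Delta$, and relabel each cycle so that it starts at one of the $\ell'$ remaining variables. This changes the weight $1/\ell$ into $1/\ell'$. Each link of the new cycle contributes $K_j-(K_j-K_{j+1})=K_{j+1}$, and the total is $\log\mathcal D_{j+1}$.

\textbf{Third step: $j\to\infty$.}
Fix an order in $u$. For large $j$ we have $\w_j=\w_\eta+\w_{\lambda_j}$, and $K_j(v,\cdot)$ agrees with $K_\eta(v,\cdot)$ up to that order when $v\in\supp\eta$. The mass of $|f\w_{\lambda_j}|$ tends to $0$. By \eqref{eq:hadamard}, the coefficients of $\mathcal D_j$ tend to those of $\det(1+K_\eta)_{\w_\eta}$. \qed

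\section{Asymptotic analysis}

\subsection{Fredholm determinant asymptotics}\label{sec:fredholm}

Fix $r_0\in\R$. The positive constants $C,\epsilon$ and those implied by $\lesssim$ and $O(\cdot)$ may change from line to line, and depend on nothing but $r_0$. We assume throughout that $\Lambda$ is large enough. Set
$$s=\min(1,\theta),\qquad\Theta=\max(1,\theta),\qquad S=t^{1/3}\sigma,\qquad\omega=S\theta .$$
Then $Ss=\Lambda^{1/3}$ and $\omega=\Lambda^{1/3}\Theta$. In particular $S\to\infty$, $1/s\le S$ and $\Theta=o(\omega)$. We always write $v=c+iy$ and $\xi=\theta-c$. Define
\begin{align*}
H(z)&=tI(z-\theta)+t\log\frac{\Gamma(z+\alpha)}{\Gamma(\theta+\alpha)}-n\log\frac{\Gamma(z)}{\Gamma(\theta)}-m\log\frac{\Gamma(z+\nu)}{\Gamma(\theta+\nu)},\qquad U=\re H,\\
D(z)&=H(z+1)-H(z)=tI+n\log\frac{z+\alpha}{z}+m\log\frac{z+\alpha}{z+\nu}.
\end{align*}
By \eqref{eq:constants}, $H(\theta)=H'(\theta)=H''(\theta)=0$ and $H'''(\theta)=2S^3$. Let $\mathcal P=\{0,-\alpha,-\nu\}-\Z_{\ge0}$, which contains the poles of $H'$.

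\begin{lemma}\label{lem:rep}
There is a positive measure $\mu$ on $[\theta,\infty)$, with $\int b^{-2}\mu(db)=S^3/3$, such that
\begin{equation}\label{eq:rep}
H(\theta+w)=\int\frac{w^3}{(w+b)^2}\,\mu(db),\qquad w\notin(-\infty,-\theta].
\end{equation}
Moreover, $\Lambda\le3n$ and $|H'(z)|\lesssim S^3(\theta+|z|)^5\dist(z,\mathcal P)^{-3}$.
\end{lemma}

It follows from \eqref{eq:rep} that
\begin{equation}\label{eq:taylor}
H(\theta+\tilde w/S)=\tilde w^3/3+O(|\tilde w|^4/\omega)\qquad\text{for }|\tilde w|\le\omega/2.
\end{equation}
Hence there is an absolute constant $\epsilon_0>0$ such that
\begin{equation}\label{eq:gauss}
\big|U\big(\theta+(a+i\tau)/S\big)+a\tau^2\big|\le\tau^2/4+C\qquad\text{for }|a|\le3,\ |\tau|\le\epsilon_0\sqrt\omega .
\end{equation}

The next lemma provides the contour. Let $M(c)=\sup_yU(c+iy)$ and $M_D(c)=\sup_y\big(-\re D(c+iy)\big)$.

\begin{lemma}\label{lem:domain}
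The functions $M$ and $M_D$ are finite and convex on $(-\alpha,\infty)$. For $c\ge\theta$, $U(c+iy)$ is nonincreasing in $|y|$. There are $c_-\in(-\alpha/2,0)$ and a continuous function $c\mapsto y_c$ on $[c_-,\theta]$, zero at the endpoints and positive between them, with the following properties. In the domain
$$\Omega=\{c+iy:\ c_-<c<\theta,\ |y|<y_c\},$$
$U$ is increasing in $|y|$. Each boundary point $v_c=c+iy_c$ is assigned one of two types:
\begin{itemize}
\item at a point of type I, $U(v_c)=M(c)$;
\item at a point of type II, $-\re D(v_c)=M_D(c)$ and $v_c+1\in\Omega$.
\end{itemize}
\end{lemma}

For $c\ge\theta$ we have $M(c)=H(c)\le S^3(c-\theta)^3/3$. Thus $M$ is minimal at $\theta$, and $\bar M(c):=M(\min(c,\theta))$ is convex, nonincreasing and nonnegative. By \eqref{eq:gauss}, $M(\theta-\frac1{2S})\gtrsim\omega$. Convexity then gives
\begin{equation}\label{eq:slope}
\bar M(c)-\bar M(c+l)\ \ge\ M\big(\theta-\min(l,\xi)\big)\ \gtrsim\ \omega S\min(l,\xi)\qquad\text{for }l,\xi\ge\tfrac1{2S}.
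\end{equation}
Define the \emph{gap} by $g(c)=M(c)-\bar M(c+1)$ if $v_c$ has type I, and by $g(c)=M_D(c)$ if $v_c$ has type II. Since $U(v)=U(v+1)-\re D(v)$, we have $M_D(c)\ge M(c)-M(c+1)$. So for both types,
\begin{equation}\label{eq:gap}
g(c)\gtrsim\omega S\min(1,\xi)\qquad\text{for }\xi\ge\tfrac1{2S}.
\end{equation}
The gap has to absorb errors that are polynomial in
$$R(c)=\omega\,\chi(c)\,(1+S\xi),\qquad\text{where }\chi(c)=\frac{\theta+\alpha}{c+\alpha}\quad(-\alpha<c\le\theta).$$
We set $R(c)=\omega$ for $c\ge\theta$. Note that $1/R$ is $(2/\theta)$-Lipschitz, and that $S\le R(c)$ when $\xi\ge1/2$.

\begin{lemma}\label{lem:uniform}
Let $c\in[c_-,\theta]$ and $R=R(c)$.
\begin{enumerate}
\item We have $y_c\lesssim\theta$.
\item Let $|v-v_c|\le\theta R^{-3}$. If $v_c$ has type I, then $\dist(v,\mathcal P)\ge\theta R^{-2}$ and $\theta|H'(v)|\le R^{15}$. If $v_c$ has type II, then $|v|\ge\theta R^{-2}$ and $\theta|D'(v)|\le R^{15}$.
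\item If $\xi\ge\frac1{2S}$, then $g(c)\gtrsim\omega+\Lambda^{1/6}\log R$.
\end{enumerate}
\end{lemma}

\subsubsection*{Choice of the cutoff}
Let $T(v)=(\theta/\dist(v,\Omega))^{1/20}\in(0,\infty]$. With $\psi$ as in Section \ref{sec:formula}, put
$$\eta(v)=\psi\big(T(v)-R(c)\big)\,\psi(S\xi-1)\quad\text{for }c>-\alpha,$$
and $\eta(v)=0$ otherwise. This is the indicator of $\Omega$, thickened by $\theta R^{-20}$ and cut off at distance $1/S$ to the left of $\theta$. It satisfies the hypotheses of Theorem \ref{thm:formula}. On its support, $|y|\lesssim\theta$ and $|\nabla\eta|\lesssim SR(c)^{21}$. Inside $\Omega$, its gradient is supported in
$$\mathcal Z=\{v\in\Omega:\ 1\le S\xi\le2\},$$
where $\w_\eta=\frac S{2\pi}dA$.

\subsubsection*{The kernel}
Let $|r-r_0|\le1$ and $u=-\Theta e^{tI-Sr}$, and write $K=K_\eta$. Then $uf(v)=-E(v+1)/E(v)$, where
$$E(z)=e^{H(z)}\big(\Theta e^{-Sr}\big)^{z-\theta}\,\Gamma(\theta)/\Gamma(z).$$
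We will use two standard estimates. The first follows from the product formula for $\Gamma$, and the second from $|\Psi(\theta+w)-\log\Theta|\lesssim1/s$:
\begin{gather}
1\le\frac{\Gamma(c)}{|\Gamma(c+iy)|}\le\min\Big(e^{y^2\Psi_1(c)/2},\ \big(1+\tfrac{|y|}c\big)e^{\pi|y|/2}\Big)\qquad(c>0),\label{eq:gamma1}\\
\Theta^w\,\Gamma(\theta)/\Gamma(\theta+w)=e^{O(|w|/s)}\qquad(|w|\le s/2).\label{eq:gamma2}
\end{gather}
For $v\in\supp\eta$, choose $\theta_v\in[\theta+1/S,\theta+2/S]$ with $\dist(\theta_v-c,\Z)\ge\frac1{2S}$, taking $\theta_v=\theta+1/S$ if $\xi\le1/2$. Let $k_v\ge0$ be the largest integer with $c+k_v<\theta_v$. The factor $\pi_k(v)$ is constant for $k>k_v$. So, if $E(v)\ne0$,
\begin{equation}\label{eq:MB}
K(v,v')=\sum_{k=1}^{k_v}\frac{(-1)^k\pi_k(v)E(v+k)}{E(v)\,(v+k-v')}-\frac{\pi_{k_v+1}(v)}{2i\pi}\,\frac{\mathcal I(v,v')}{E(v)},
\end{equation}
where
$$\mathcal I(v,v')=\int_{\theta_v-i\infty}^{\theta_v+i\infty}\frac{\pi E(z)}{\sin\pi(z-v)}\frac{dz}{z-v'}.$$
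To check this, move the line of integration to $+\infty$ and collect residues. This is allowed by \eqref{eq:gamma1} and the bound $U(z)\le H(\re z)$, since $H$ grows linearly on the positive axis. Let $\rho(v)=1+|v|/\theta$. Let $\mathcal I_0$ be the part of $\mathcal I$ where $\tau=S\im z$ satisfies $|\tau|\le\epsilon_0\sqrt\omega$.

\begin{lemma}\label{lem:zintegral}
One can choose $r$ with $|r-r_0|\le1/\omega$ so that the following holds for all $v,v'\in\supp\eta$.
\begin{enumerate}
\item If $\xi>1/2$, then $|\mathcal I|\lesssim SR(c)^2e^{C\Theta}$.
\item If $\xi\le1/2$, then $|\mathcal I-\mathcal I_0|\lesssim Se^{-\epsilon\omega}\rho(v)\rho(v')$. The integrand of $\mathcal I_0$ is $O(S^2e^{-\tau^2/2})$, and so $|\mathcal I_0|\lesssim S$.
\end{enumerate}
\end{lemma}

From now on $r$ is chosen in this way. Put $p(v)=e^{-S^2y^2/2}+e^{-\epsilon\omega}$ for $v\in\mathcal Z$, and $p(v)=R(c)^{-10}$ for $v\in\supp\eta\setminus\overline\Omega$. Put $p=0$ elsewhere.

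\begin{proposition}\label{prop:bound}
For almost every $v$ and all $v'\in\supp\eta$,
$$|K(v,v')|\,|\nabla\eta(v)|\,\frac{\rho(v)}{\rho(v')}\lesssim S^2p(v)\,\kappa_S(v,v').$$
\end{proposition}

\begin{proof}
Suppose first that $v\in\mathcal Z$. Then $k_v=0$ and $\rho(v)\lesssim1$, and $|\mathcal I|\lesssim S\rho(v')$ by Lemma \ref{lem:zintegral}. By \eqref{eq:gamma1} and \eqref{eq:gamma2}, $|E(v)|^{-1}\lesssim e^{-U(v)}$. This is $O(p(v))$ by \eqref{eq:gauss} and the monotonicity of $U$ in $\Omega$, as required.

Now let $v\in\supp\eta\setminus\overline\Omega$. By symmetry, we may assume that a point of $\overline\Omega$ nearest to $v$ is $v_{c_1}$ for some $c_1$. Write $R=R(c)$ and $g=g(c_1)$. We have $|v-v_{c_1}|\le\theta R^{-20}$, so $R(c_1)\asymp R$ and $\xi/2\le\theta-c_1\le2\xi$. By Lemma \ref{lem:uniform}(3), $e^{C\Theta}$ and every fixed power of $R$ are $e^{o(g)}$. Since $\rho(v)\lesssim R$, it is enough to prove that
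\begin{equation}\label{eq:far}
|K(v,v')|\lesssim Se^{-g/5}\kappa_S(v,v')\rho(v').
\end{equation}
We first show that \eqref{eq:far} follows from the three inequalities
\begin{equation}\label{eq:descent}
\begin{aligned}
|v+i|&\gtrsim\theta R^{-2}&&(i\ge0),\\
U(v)-U(v+k)&\ge g/4+\epsilon\omega Sk-C&&(1\le k\le k_v),\\
U(v)&\ge g/4+\epsilon\omega S\xi-C .
\end{aligned}
\end{equation}
At most one $i$ has $|v+i|<1/2$, so $\prod_{i<k}|v+i|^{-1}\lesssim2^kR^2/s$. Taking $k$ with $c+k\in[\Theta,\Theta+1)$ and using $\Gamma(\Theta)\lesssim s\Gamma(\theta)$, we get $|\Gamma(v)|/\Gamma(\theta)\lesssim2^\xi R^3$. Let $L=S|r|+\log(2\Theta)$, which is $o(\omega S)$. If $k_v\ge1$, then $\xi>1/2$ and $1/s\le R$. Thus, for $1\le k\le k_v$,
$$\left|\frac{E(v+k)}{E(v)}\right|\lesssim R^3e^{Lk+U(v+k)-U(v)},\qquad\frac1{|E(v)|}\lesssim R^3e^{L\xi-U(v)}.$$
Together with \eqref{eq:MB}, \eqref{eq:descent} and Lemma \ref{lem:zintegral}, this gives \eqref{eq:far}. There are now three cases.

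\emph{Type I.} Lemma \ref{lem:uniform}(2) gives the first inequality of \eqref{eq:descent}, and also $U(v)\ge M(c_1)-1$. The third inequality follows from $M(c_1)\ge g$ and \eqref{eq:slope}. For $1\le k\le k_v$, we have $U(v+k)\le\bar M(c+k)+3\le\bar M(c_1+k/2)+3$. By convexity,
$$U(v)-U(v+k)\ge\tfrac12\big(\bar M(c_1)-\bar M(c_1+k)\big)-4 .$$
The difference on the right is at least $g$. It is also at least $\epsilon\omega Sk$, by \eqref{eq:slope} and $k\le3\xi$. This proves the second inequality.

\emph{Type II, with $\eta(v+1)=1$.} For type II we have $\theta-c_1>1$, so $g\gtrsim\omega S$ by \eqref{eq:gap}. Lemma \ref{lem:uniform}(2) gives $\re D(v)\le1-g$ and $|v|\gtrsim\theta R^{-2}$. Only the term $k=1$ of \eqref{eq:kernel} survives, and $|uf(v)|\lesssim R^3e^{L-g}$. This gives \eqref{eq:far} directly.

\emph{Type II, with $\eta(v+1)<1$.} Since $v_{c_1}+1\in\Omega$, we have $T(v+1)\ge T(v)\ge R(c)\ge R(c+1)+1$. So the first factor of $\eta(v+1)$ equals $1$, and necessarily $c+1>\theta-2/S$. Hence $\xi\le2$, $k_v\le1$, and $|v+i|\ge\theta/2$ for $i\ge1$. The derivative bound of Lemma \ref{lem:rep}, monotonicity in $\Omega$ and \eqref{eq:gauss} give
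$$U(v+1)\ge U(v_{c_1}+1)-1\ge U(c_1+1)-1\ge-C .$$
As in the previous case, $U(v)-U(v+1)\ge g-1$, $g\gtrsim\omega S$ and $|v|\gtrsim\theta R^{-2}$. So \eqref{eq:descent} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Conjugating the kernel by $\rho$ does not change the determinants in the series. By Proposition \ref{prop:bound}, we may apply Lemma \ref{lem:hadamard} with $\lambda=CS^2p\,dA$. Since $|y|\lesssim\theta$ on $\supp\eta$, the $\lambda$-mass outside $\Omega$ is $O(\omega^{-9})$. For $\tau_0\ge0$, the mass of $\mathcal Z\cap\{S|y|>\tau_0\}$ is $O(e^{-\tau_0^2/2}+\omega e^{-\epsilon\omega})$. So the $\ell$-th term of the series is at most $C^\ell\ell^{2\ell/3}/\ell!$, which is summable. Moreover, restricting all variables of this term to the box
$$\mathcal B=\{v:\ 1\le S\xi\le2,\ S|y|\le\tau_0\}$$
creates an error that vanishes when $\Lambda\to\infty$ and then $\tau_0\to\infty$.

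For $1\le S\xi\le2$, the point $v_c$ has type I, and $U(v_c)=M(c)\gtrsim\omega$. By \eqref{eq:gauss}, $U$ stays bounded on $\mathcal B$. Hence $\mathcal B\subset\mathcal Z$ for large $\Lambda$. Write $v=\theta+\tilde v/S$, and similarly for $v'$ and $z$. By \eqref{eq:taylor} and \eqref{eq:gamma2}, $E(z)\to e^{\tilde z^3/3-r_0\tilde z}$ locally uniformly in $\tilde z$. Lemma \ref{lem:zintegral}(2) and dominated convergence show that $S^{-1}K(v,v')\to-\mathcal K(\tilde v,\tilde v')$ uniformly on $\mathcal B\times\mathcal B$, where
$$\mathcal K(\tilde v,\tilde v')=\frac1{2i\pi}\int_{1-i\infty}^{1+i\infty}\frac{e^{\tilde z^3/3-r_0\tilde z}}{e^{\tilde v^3/3-r_0\tilde v}}\,\frac{d\tilde z}{(\tilde z-\tilde v)(\tilde z-\tilde v')}.$$
On $\mathcal B$, the measure $S\w_\eta$ is the average of $d\tilde v/(2i\pi)$ over the upward lines with $\re\tilde v\in[-2,-1]$. By Cauchy's theorem, $\det(1+K)_{\w_\eta}$ converges to the Fredholm determinant $\det(1-\mathcal K)$ on the line $-1+i\R$. Writing $(\tilde z-\tilde v)^{-1}=\int_0^\infty e^{-a(\tilde z-\tilde v)}da$ factors $\mathcal K$ into two Hilbert--Schmidt operators. Their product in the other order is the Airy kernel on $(r_0,\infty)$. The limit is therefore $\GUE(r_0)$.

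Let $\Xi$ be the random variable in the statement of the theorem. Since $uP(t,x)=-e^{S(\Xi-r)}$, Theorem \ref{thm:formula} now gives
$$\EE\exp\big(-e^{S(\Xi-r)}\big)\longrightarrow\GUE(r_0).$$
As $S\to\infty$ and $r\to r_0$, for every $a>0$ the left side lies between $\PP(\Xi\le r_0-a)-o(1)$ and $\PP(\Xi\le r_0+a)+o(1)$. Since $r_0$ is arbitrary and $\GUE$ is continuous, the theorem follows.
\end{proof}

\subsection{Steep-descent properties and uniform estimates}\label{sec:estimates}

For $c>-\alpha/2$, define
$$\phi(v)=\frac n{|v|^2}-\frac t{|v+\alpha|^2}+\frac m{|v+\nu|^2},\qquad\Phi(v)=\sum_{k\ge0}\phi(v+k).$$
These functions are continuous with values in $(-\infty,+\infty]$, and
\begin{equation}\label{eq:derivatives}
\partial_y\re D=-y\phi,\qquad\partial_yU=y\Phi,\qquad\Phi(c)=-H''(c).
\end{equation}
We have $\Phi(0^+)=+\infty$ and $\Phi(c)\sim-\delta/c^2$ as $c\to\infty$, so $\theta$ exists. Its uniqueness and the positivity of $\sigma^3$ will follow from \eqref{eq:Hsecond}, which is derived for an arbitrary root. With $v_*=n\alpha\nu/\delta$,
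\begin{equation}\label{eq:Dprime}
D'(v)=\frac{\delta\,(v-v_*)}{v(v+\alpha)(v+\nu)}.
\end{equation}
Clearing denominators gives
$$|v|^2|v+\alpha|^2|v+\nu|^2\phi(v)=\delta\big[v_*(2c+\alpha)(2c+\nu)-|v|^2(2c+\alpha+\nu+v_*)\big].$$
Thus $\phi(v)$ has the sign of $Y(c)-y^2$, where
$$Y(c)=\frac{v_*(2c+\alpha)(2c+\nu)}{2c+\alpha+\nu+v_*}-c^2 .$$
In particular,
\begin{equation}\label{eq:arch}
\phi(v)\ge0\quad\Longrightarrow\quad|v|^2\le v_*(2c+\alpha).
\end{equation}
The function $Y$ is the sum of a quadratic polynomial and a positive multiple of $(2c+\alpha+\nu+v_*)^{-1}$, so $Y'$ is concave. Also $Y'(-\alpha/2)>0$ and $Y'\to-\infty$. Hence \emph{$Y$ is strictly increasing and then strictly decreasing} on $[-\alpha/2,\infty)$. Note that $Y(-\alpha/2)<0<Y(0)$. Since $\Phi(\theta)=0$, we have $Y(\theta+k)>0$ for some $k\ge0$, and so $Y>0$ on $[0,\theta]$.

The following lemma is the source of both the representation \eqref{eq:rep} and the contour.

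\begin{lemma}\label{lem:sign}
Let $v_0=c+iy_0$, with $c>-\alpha/2$ and $y_0\ge0$, satisfy $\phi(v_0)\ge0$ and $\Phi(v_0)=0$. Let
$$q_k=n\mathbf 1_{[(c+k)^2,(c+k+\alpha)^2)}-m\mathbf 1_{[(c+k+\alpha)^2,(c+k+\nu)^2)},\qquad V_k(\zeta)=\int_0^\zeta\frac{q_k(\zeta')\,d\zeta'}{(\zeta'+y_0^2)^2},$$
and $V=\sum_{k\ge0}V_k$. Then $V\ge0$, $V\not\equiv0$ and $V(\infty)=0$. Moreover, $\Phi(c+iy)$ has the sign of $y_0^2-y^2$ for all $y$.
\end{lemma}

\begin{proof}
Let $\zeta_k=(c+k+\alpha)^2$, which increases with $k$. The function $V_k$ increases from $0$ until $\zeta_k$, and then decreases to $\phi_k:=\phi(v_0+k)$. By the shape of $Y$, there is $k_0\ge0$ such that $\phi_k\ge0$ for $k\le k_0$ and $\phi_k<0$ for $k>k_0$.

If $\zeta\le\zeta_{k_0}$, every $V_k(\zeta)$ is nonnegative. For $k\le k_0$ this is because $\phi_k\ge0$, and for $k>k_0$ it is because $V_k$ is still increasing. If $\zeta\ge\zeta_{k_0}$, then $V_k(\zeta)\ge\phi_k$ for every $k$. For $k\le k_0$ this is because $V_k$ is already decreasing, and for $k>k_0$ it is because $\phi_k<0$. Since $V(\infty)=\sum_k\phi_k=0$, we get $V\ge0$ in both cases. Also $V(\zeta_0)\ge V_0(\zeta_0)>0$. Finally, integration by parts gives
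\[\Phi(c+iy)=\int_0^\infty\Big(\frac{\zeta+y_0^2}{\zeta+y^2}\Big)^2dV(\zeta)=2(y_0^2-y^2)\int_0^\infty\frac{\zeta+y_0^2}{(\zeta+y^2)^3}V(\zeta)\,d\zeta .\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rep}]
Apply Lemma \ref{lem:sign} at $v_0=\theta$, and let $\mu(db)=\frac12V(b^2)\,db$. From $\Psi_1(z)=\sum_{k\ge0}(z+k)^{-2}$ and an integration by parts, we obtain
\begin{equation}\label{eq:Hsecond}
H''(\theta+w)=-\int_\theta^\infty\frac{2\sum_kq_k(b^2)}{(w+b)^3}\,db=-\int_\theta^\infty\frac{b^3}{(w+b)^3}\,dV(b^2)=\int\frac{6b^2w}{(w+b)^4}\,\mu(db).
\end{equation}
Integrating in $w$ gives
\begin{equation}\label{eq:Hprime}
H'(\theta+w)=\int\frac{w^2(w+3b)}{(w+b)^3}\,\mu(db),
\end{equation}
and then \eqref{eq:rep}. The value of $\int b^{-2}d\mu$ is read off from $H'''(\theta)=2S^3$. Since $V\le n\Psi_1(\theta)\le2n/(\theta s)$, we get $S^3\le3n/(\theta^2s)$, and so $\Lambda\le3n$.

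We have $b/|w+b|\le2|w|/|\im w|$. Thus \eqref{eq:Hprime} gives $|H'(z)|\lesssim S^3|z-\theta|^5|\im z|^{-3}$. Let $d=\dist(v,\mathcal P)\le|v|$. If $|y|\ge d/4$, this is the claimed bound at $v$. Otherwise $H'$ is holomorphic in the disc $|z-c|\le d/2$, and on its boundary $|(z-c)^2-d^2/4|=d|\im z|$. The maximum principle applied to $((z-c)^2-d^2/4)^3H'(z)$ gives $d^6|H'(v)|\lesssim d^3S^3(\theta+|v|)^5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:domain}]
The functions $e^H$ and $e^{-D}$ are holomorphic in $\{\re z>-\alpha\}$, and bounded on each closed vertical strip there. For $e^H$ this follows from Stirling's formula, which gives $e^{H}=O(|y|^{-\delta})$. The three lines theorem shows that $M$ and $M_D$ are convex.

Fix $c>-\alpha/2$. The set $\{y\ge0:\phi(c+iy)\ge0\}$ is an interval starting at $0$, or is empty. By Lemma \ref{lem:sign}, on this set $\Phi$ either has no zero, or is positive below its zero and negative above it. So there is $y_c\ge0$ such that $\min(\phi,\Phi)(c+iy)$ is positive for $0\le y<y_c$ and negative for $y>y_c$. Both conditions are open, hence $y_c$ is continuous in $c$. By \eqref{eq:derivatives} and \eqref{eq:Hsecond}, $y_c=0$ for $c\ge\theta$ and $y_c>0$ for $0\le c<\theta$. Also $y_c=0$ near $-\alpha/2$. Let $c_-$ be the largest negative zero of $y_c$. In $\Omega$ we have $\Phi>0$, so $U$ increases with $|y|$.

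Suppose that $\Phi(v)>0$ for some $v$ with $c\ge\theta$. Let $k\ge0$ be minimal with $\phi(v+k)>0$. Then $\Phi(v+k)>0$ as well, which contradicts $y_{c+k}=0$. So $U$ is nonincreasing in $|y|$ for $c\ge\theta$.

For $c\in[c_-,\theta]$ we have $\min(\phi,\Phi)(v_c)=0$. We say that $v_c$ has type I if $\Phi(v_c)=0$. In this case $U(v_c)=M(c)$, by Lemma \ref{lem:sign} and \eqref{eq:derivatives}. Otherwise $v_c$ has type II: $\phi(v_c)=0$ and $\Phi(v_c)>0$. Then $-\re D(v_c)=M_D(c)$ by \eqref{eq:derivatives}. Moreover $\Phi(v_c+1)=\Phi(v_c)>0$, so $Y(c+k)>y_c^2=Y(c)$ for some $k\ge1$. By the shape of $Y$, this implies $Y(c+1)>Y(c)$, that is $\phi(v_c+1)>0$. Hence $v_c+1\in\Omega$.
\end{proof}

Before proving Lemma \ref{lem:uniform}, we record three more facts.

\emph{(a) We have $\theta^2/(2\theta+\alpha)\le v_*<\theta$.} The first inequality is \eqref{eq:arch} at $v=\theta$. The second holds because $D'(\theta)=H'(\theta+1)>0$.

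\emph{(b) If $v_c$ has type I and $c+1<\theta$, then $y_{c+1}\le y_c$ and $v_{c+1}$ has type I.} Indeed, $\Phi(v_c+1)=-\phi(v_c)\le0$, so $y_{c+1}\le y_c$. If $v_{c+1}$ had type II, we would have $Y(c+2)>Y(c+1)$ as above. This would give $y_{c+1}^2=Y(c+1)>Y(c)\ge y_c^2$, a contradiction.

\emph{(c) The gap $g$ is Lipschitz on $[c_-,\theta]$.} The set of $c$ of type II is relatively open. At a point $c$ of its relative boundary, $\phi(v_c)=\Phi(v_c)=0$ and $v_c+1\in\overline\Omega$. Then $\Phi(v_c+1)=0$, so $U(v_c+1)=M(c+1)$ by Lemma \ref{lem:sign}, and $M_D(c)=M(c)-\bar M(c+1)$. Thus $g$ is a continuous selection of two Lipschitz functions.

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Write $\chi=\chi(c)$ and $\Phi=\Phi_1-\Phi_2$, where
$$\Phi_1(v)=n\sum_{k\ge0}\Big(\frac1{|v+k|^2}-\frac1{|v+k+\alpha|^2}\Big),\qquad\Phi_2(v)=m\sum_{k\ge0}\int_\alpha^\nu\frac{2(c+k+a)}{|v+k+a|^4}\,da .$$
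Let $Q=\Phi_1(\theta)=\Phi_2(\theta)=n(\Psi_1(\theta)-\Psi_1(\theta+\alpha))$.

(1) By \eqref{eq:arch} and (a), $y_c^2\le\theta(2\theta+\alpha)$, which suffices if $\alpha\le8\theta$. If $\alpha>8\theta$, it gives $y_c\le\alpha/2\le c+\alpha$. A termwise comparison then shows that $\Phi_2(v_c)\ge Q/4$. Since $|\Psi_2(a)|\ge\max(a^{-2},2a^{-3})$, we have $Q\gtrsim n(\theta^{-1}+\theta^{-2})$. On the other hand, $\Phi_2(v_c)\le\Phi_1(v_c)\le n(\pi y_c^{-1}+y_c^{-2})$. Hence $y_c\lesssim\theta$.

(2) For $a\ge\alpha$ we have $c+k+a\ge(\theta+k+a)/\chi$. So $\Phi_2(v_c)\le\chi^3Q\le n\chi^3\Psi_1(\theta)$. For type I, the equation $\Phi_1(v_c)=\Phi_2(v_c)$ gives
$$\sum_{k\ge0}|v_c+k|^{-2}\le(\chi^2+\chi^3)\Psi_1(\theta)\lesssim\chi^3s^{-2}\le R^3\theta^{-2}.$$
For type II, the equation $\phi(v_c)=0$ gives the same bound for $|v_c|^{-2}$. Together with $c+\alpha\ge\theta/\chi$, this proves the lower bounds on distances. Since $|v|\lesssim\theta R$, Lemma \ref{lem:rep} gives $\theta|H'(v)|\lesssim\omega^3R^{11}$ for type I. For type II, \eqref{eq:Dprime} and (a) give
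$$|D'(v)|\lesssim(1+\theta/|v|)\,\chi^2D'(2\theta)\lesssim R^4D'(2\theta).$$
By \eqref{eq:Hprime}, $D'(2\theta)\le H'(2\theta+1)\le S^3(1+\theta)^2$. Here $\xi>1$, so $S\le R$, and $\theta|D'(v)|\lesssim R^9$.

(3) By \eqref{eq:gap}, $g\gtrsim\omega\gtrsim\Lambda^{1/6}\log\omega$. Since $R\le\omega^2\chi\,(1+\xi/\theta)$, it remains to bound $\log(1+\xi/\theta)$ and $\log\chi$ by $C\Lambda^{-1/6}g$.

Consider $\log(1+\xi/\theta)$. If $c\ge-1$ and $\theta\ge1$, it is bounded. If $c\ge-1$ and $\theta\le1$, then $\xi\le2$, and \eqref{eq:gap} gives $g\gtrsim\omega\xi/\theta$. Now let $c\le-1$, so that $\alpha>2$. We use $\Psi_1(a)\ge1/a$ for $a>0$, and $\Psi_1(\theta+a)\le1/(c+a)$ for $a\ge\alpha$. They give $tI\le n\log\frac\theta{\theta+\alpha}+m\log\frac{c+\nu}{c+\alpha}$, and hence $\re D(c)\le n\log(\theta/|c|)$. For $|y|\le y_c$ we have $\re D(c+iy)\le\re D(c)$, because $\phi\ge0$ there. For type II it follows that $g\ge n\log(|c|/\theta)$. The same bound holds for type I, because by (b),
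$$g(c)\ge U(v_{c+1}-1)-U(v_{c+1})=-\re D(c+iy_{c+1})\ge-\re D(c).$$
As $n\ge\Lambda/3$ and $1+\xi/\theta=2+|c|/\theta$, this is enough.

Consider $\log\chi$. We may assume that $\chi\ge\omega^{10}$. Since $c+\alpha>\alpha/2$, this forces $\alpha\le\theta$ and $\alpha/2<c+\alpha\le2\theta/\chi$. In particular $c>-1/2$. By \eqref{eq:arch} and (a), $|v_c|$ and $|v_c+\alpha|$ are $O(\theta/\sqrt\chi)$, while $v_*\ge\theta/3$. Then \eqref{eq:Dprime} gives
$$|D'(v_c)|\gtrsim\frac{\chi\,\delta}{\theta(\theta+\nu)}\ge\chi D'(\theta).$$
By \eqref{eq:Hprime}, $D'(\theta)=H'(\theta+1)\ge\int(1+b)^{-2}d\mu\gtrsim\Lambda/\theta$. If $\re z\ge1/2$ and $|z|\lesssim\Theta$, then $|z-\theta+b|\gtrsim(1+b)/\Theta$ for all $b\ge\theta$, and \eqref{eq:Hprime} gives
\begin{equation}\label{eq:shifted}
|H'(z)|\lesssim\Theta^6D'(\theta)=o\big(\chi D'(\theta)\big).
\end{equation}
We now differentiate $g$, which is possible almost everywhere by (c). The function $M_D$ is convex and bounded near $+\infty$, hence nonincreasing. For type II, the supremum defining $M_D$ is attained at $v_c$, where $D'$ is real, so $-g'(c)=|D'(v_c)|$. For type I, we have in the same way $-M'(c)=|H'(v_c)|\ge|D'(v_c)|-|H'(v_c+1)|$. By (b), $|\bar M'(c+1)|$ is either $0$ or $|H'(v_{c+1})|$. In view of \eqref{eq:shifted}, for both types,
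$$-g'(c)\gtrsim\chi D'(\theta)\gtrsim\frac{\Lambda}{c+\alpha}\qquad\text{for almost every $c$ with }\chi(c)\ge\omega^{10}.$$
We integrate up to the point where $\chi=\omega^{10}$ and use $g\ge0$. This gives $g(c)\gtrsim\Lambda\log(\chi/\omega^{10})$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zintegral}]
Let $y_z=\im z$. On the line $\re z=\theta_v$ we have $U\le3$ and $|z-v'|\ge1/S$. Since $|\im v|\lesssim\theta$, we also have $|\sin\pi(z-v)|\gtrsim S^{-1}e^{\pi|y_z|-C\theta}$. By \eqref{eq:gamma1} and \eqref{eq:gamma2}, the integrand of $\mathcal I$ is at most
\begin{equation}\label{eq:crude}
CS^2e^{C\theta}(1+|y_z|/\theta)\,e^{-\pi|y_z|/2}\,e^{U(z)}.
\end{equation}
Thus $|\mathcal I|\lesssim S^3e^{C\theta}$, which proves (1).

Let $\xi\le1/2$. For $|\tau|\le\epsilon_0\sqrt\omega$, we have $y_z^2\Psi_1(\theta)\lesssim1/(Ss)$. Hence $|E(z)|\lesssim e^{-\tau^2/2}$ by \eqref{eq:gauss}, \eqref{eq:gamma1} and \eqref{eq:gamma2}. This proves the bound on the integrand of $\mathcal I_0$. On the rest of the line, which we call the tail, $U\le-\epsilon\omega$ by \eqref{eq:gauss} and the monotonicity in Lemma \ref{lem:domain}. If $\theta\ge1/4$, then $S\le4\omega$, and (2) follows from \eqref{eq:crude} with $r=r_0$.

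If $\theta<1/4$, estimating the tail in absolute value would cost a factor $\log(1/\theta)$, which $\Lambda$ does not control. We use the freedom in $r$ instead. Put
$$J(r)=\int_{\rm tail}G(z)\,dz,\qquad G(z)=\frac{\pi E(z)}{z\sin\pi z}.$$
By the reflection formula, $|G(z)|\lesssim e^{-\epsilon\omega}e^{-|y_z|}/(\theta|z|)$ on the tail. The dependence of $G$ on $r$ is through the factor $e^{-r(1+i\tau)}$, so Plancherel's theorem gives
$$\int_{r_0-1}^{r_0+1}|J(r)|^2dr\lesssim S^{-1}e^{-2\epsilon\omega}\theta^{-3}=S^2e^{-2\epsilon\omega}\omega^{-3}.$$
Hence some $r$ with $|r-r_0|\le1/\omega$ satisfies $|J(r)|\lesssim Se^{-\epsilon\omega}$. This choice does not depend on $v$ or $v'$.

The imaginary parts of $v$ and $v'$ are $O(\theta)$, and their distances to the line are at least $\theta/\omega$. So $|z-v|,|z-v'|\gtrsim|z|/\omega$. Using also $|v|\lesssim1$ and $0<\re(z-v)\le2/3$, we find
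$$\Big|\frac z{z-v'}-1\Big|\lesssim\frac{\omega|v'|}{|z|},\qquad\Big|\frac{\sin\pi z}{\sin\pi(z-v)}-1\Big|\lesssim\omega|v|\Big(1+\frac1{|z|}\Big).$$
Since $|z|\ge\theta$, it follows that
$$|\mathcal I-\mathcal I_0-J(r)|\lesssim\omega^2\theta\rho(v)\rho(v')\int_{\rm tail}|G(z)|\Big(1+\frac1{|z|}\Big)|dz|\lesssim\frac{\omega^2e^{-\epsilon\omega}}\theta\rho(v)\rho(v').$$
As $1/\theta\le S$, this proves (2) with a smaller $\epsilon$.
\end{proof}

\subsection{Fixed parameters and the extremal walker}\label{sec:corollaries}

In this section $\alpha$ and $\beta$ are fixed, and constants may depend on them. Differentiating \eqref{eq:constants} gives
$$\x'(\theta)=\frac{-4\sigma^3}{\Psi_1(\theta)-\Psi_1(\theta+\nu)}<0,\qquad\frac{dI}{d\x}=\frac{\Psi(\theta+\nu)-\Psi(\theta)}2 .$$
The expansions of the polygamma functions at $0$ and $\infty$ give
\begin{align*}
&1-\x\sim2\theta^2\big(\Psi_1(\alpha)-\Psi_1(\nu)\big),&&\sigma^3\theta^3\sim\frac{1-\x}2,&&I\to\Psi(\nu)-\Psi(\alpha)&&(\theta\to0),\\
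&\x-\drift\sim\frac{2\alpha\beta}{\nu\theta},&&\sigma^3\sim\frac{\alpha\beta}{2\theta^4},&&I\asymp\theta^{-2}&&(\theta\to\infty).
\end{align*}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
The estimates above show that $\Lambda\asymp\min\big(t-x,\ (x-\drift t)^4/t^3\big)$, which proves (2). For (1), let $x$ be the least integer of the parity of $t$ with $x\ge\x(\theta)t$, so that $P(t,\x(\theta)t)=P(t,x)$. Replacing $\x(\theta)$ by $x/t$ changes $tI$ by $O(1)$ and $\sigma$ by $o(1)$. The term $\log\max(1,\theta)$ is bounded, so (1) follows from (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:max}]
The hypotheses mean that $\theta$ is bounded away from $0$ and that $S^3\asymp t\Theta^{-4}\to\infty$. In this range $I'\asymp1/\Theta$, and $d^2I/d\x^2$ is bounded. Fix $r\in\R$, and let $x$ be the least integer of the parity of $t$ that exceeds $t\x_0+(Sr-\log\Theta)/I'$. The variable in the statement is at most $r$ exactly when $\max_iX^{(i)}_t<x$. This event has probability $\EE[(1-P(t,x))^N]$.

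We have $x-t\x_0=O((S+\log\Theta)\Theta)$, which is both $o(t/\Theta)$ and $o(\sqrt t)$. So the values of $\theta$ and $\sigma$ at $x/t$ are asymptotically equivalent to those at $\x_0$, and Taylor's formula gives $tI(x/t)=\log N+Sr-\log\Theta+O(1)$. By Theorem \ref{thm:main}, the law of $S^{-1}\log(NP(t,x))+r$ converges to $\GUE$. Now $(1-P)^N\to1$ when $NP\to0$, and $(1-P)^N\to0$ when $NP\to\infty$. Since $S\to\infty$ and $\GUE$ is continuous, $\EE[(1-P(t,x))^N]\to\GUE(r)$.
\end{proof}

\end{document}
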